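\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\cV}{\mathcal V}\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}\newcommand{\bn}{\mathbf n}
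\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\title[Theta series and degeneration in filtered lattice homology]
{Theta series and degeneration in the filtered lattice homology of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,o)$ be a normal surface singularity with rational homology sphere link. To a decorated
curve on it N\'emethi attached spectral sequences, one for each weight $n$, which converge to the
lattice homology. He expressed the Euler characteristic of the first page and the Poincar\'e series
of the last page by one-sided Jacobi theta series.

We prove a structure theorem for all the pages. Over any field it describes the triple graded
$U$--module itself, and it gives a theta formula for the full Poincar\'e series. We determine the
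smallest possible rank of the theta series on each page: it is computed from the numbers of arrows
on the vertices of the graph by a Euclidean algorithm.

We also bound the degeneration index uniformly in $n$. For large $n$ it takes at most two values,
given by the same algorithm, and the larger one occurs only along finitely many quadratic
sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The objects}\label{ss:obj}
Let $\Gamma$ be a good resolution graph of a normal surface singularity $(X,o)$ whose link is a
rational homology sphere. Let $L=\Z\langle E_i\rangle_{i\in\cV}$ be its lattice, with negative
definite form $(\,,\,)$. The dual lattice $L'$ has the basis $\{E_i^*\}_i$, where
$(E_i^*,E_j)=-\delta_{ij}$. Put $\cS'=\Z_{\ge0}\langle E_i^*\rangle_i$ (the Lipman cone) and
$\cS=\cS'\cap L$, and define $Z_K\in L'$ by $(Z_K,E_i)=(E_i,E_i)+2$. Fix $h\in L'/L$, let $s_h$ be
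its smallest representative in $\cS'$, and set
$$k_h=-Z_K+2s_h,\qquad \chi_h(l)=-(l,l+k_h)/2 .$$
Let $S_n$ be the union of the lattice cubes of $(\R_{\ge0})^{\cV}$ all of whose vertices have
weight $\chi_h\le n$. Then $\oplus_nH_*(S_n)$ is the lattice homology, see \cite{NL,NB}.

In \cite{N} a decorated curve on $(X,o)$ is encoded by a nonzero element
$s=\sum_in_iE_i^*\in\cS'$, where $n_i$ is the number of arrows on the vertex $i$. We write
$$\Supp(s)=\{i:n_i>0\},\qquad r'=|\Supp(s)|,\qquad e=\gcd\{n_i\}_i .$$
We call $d(l)=-(s,l)=\sum_in_il_i$ the \emph{level} of $l$. The space $S_n$ is filtered by the
unions of its cubes whose vertices have level $\ge a$. This gives a spectral sequence
$(E^k_{-a,q})_n$, and the inclusions $S_n\subset S_{n+1}$ give an action of $U$ on each page. Its
invariants are the series
$$PE_k(T,Q,\hbar)=\sum_{a,q,n}\rank\,(E^k_{-a,q})_n\cdot T^aQ^n\hbar^{-a+q}
\qquad(1\le k\le\infty),$$
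and the degeneration indices $k(n)=\min\{k\ge1:(E^k)_n=(E^\infty)_n\}$ and
$k_{(\Gamma,s)}=\sup_nk(n)$.

\subsection{Motivations and earlier work}\

\noindent{\bf (I)} {\it Theta series.}
A \emph{free monoid of rank} $\rho\ge0$ is a submonoid $\cM\subset L'$ generated by $\rho$
linearly independent vectors. For such $\cM\subset\cS'$ and for $\kappa\in L'$ we call
$$\Theta_{\cM,\kappa}(T,Q)=\sum_{A\in\cM}T^{-(s,A)}\,Q^{-(A,A+\kappa)/2}$$
a \emph{one-sided theta series of rank $\rho$}. The two structure theorems of
\cite[\S1.3, \S6.1, \S7.2]{N} say that $(1-Q)PE_\infty(T,Q,\hbar)$ is a finite combination of such
series of rank $\le1$, and that $(1-Q)PE_1(T,Q,-1)$, collected over all $h$, is a finite
combination of such series of rank $\le|\cV|$. The first proof uses that $S_n$ is contractible for
large $n$, and the second one counts cubes with signs. In general neither method gives the Betti
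numbers of $E^1$, or the pages with $1<k<\infty$.

\smallskip
\noindent{\bf (II)} {\it The degeneration index.}
The index is computed in examples in \cite[\S5.5]{N} (see \cite{NC} for the parallel theory of
abstract curves). In one of them $s$ is a sum of two distinct dual base elements and $k(0)=7$.
Since the length of the filtration of $S_n$ tends to infinity, even the finiteness of
$k_{(\Gamma,s)}$ requires a proof, and none is given there.

\smallskip
\noindent{\bf (III)} {\it Discrete hyperplanes.}
The slabs $\{l\in L:-k<d(l)\le0\}$ are the arithmetical discrete hyperplanes of digital geometry.
The thickness at which they become connected is computed by the \emph{fully subtractive algorithm},
see Jamet--Toutant \cite{JT} and \cite{BJJP,DPV}. This `connecting thickness' is the number $\Omega$
below. We show that the same algorithm governs both (I) and (II).

\subsection{The main results}

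\begin{para}\label{p:alg}
Let $\bn^{(0)}$ be the list of the positive $n_i$. As long as $\bn^{(j-1)}$ has at least two
entries, choose a smallest entry $m_j$, subtract it from all the other entries, and delete the
zeros. The result is $\bn^{(j)}$. The process stops at some $\bn^{(J)}=(e)$. Set
$$\Omega=m_1+\dots+m_J .$$
For $1\le k\le\infty$ let $\rho_k$ be the length of $\bn^{(j)}$, where $j\ge0$ is the largest index
with $m_1+\dots+m_j<k$. Thus $r'=\rho_1\ge\rho_2\ge\cdots$, and $\rho_k=1$ exactly when
$k>\Omega$. For example, $\Omega=0$ if $r'=1$, $\Omega=n_1+n_2-e$ if $\bn^{(0)}=(n_1,n_2)$, and
$\Omega=1$ if $r'\ge2$ and all $n_i\le1$.

A \emph{path} is a finite sequence in $L$ with steps $\pm E_i$. Put $\Lambda=\{l\in L:d(l)=0\}$.
Let $\Lambda_k\subset\Lambda$ be the subgroup of those points which can be joined to $0$ by a path
in $\{-k<d\le0\}$, and let $\Lambda_k^\perp\subset L\otimes\R$ be its orthogonal complement. We will
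see that $\dim\Lambda_k^\perp=\rho_k$. The space $\Lambda_1^\perp$ is spanned by
$\{E_i^*\}_{i\in\Supp(s)}$, while $\Lambda_k^\perp=\R s$ for $k>\Omega$.
\end{para}

\begin{para}
The first two theorems concern (I). For a field $\F$, let $\cT_{-2n}(m)$ be the module
$\F[U]/(U^m)$ with generator in weight $n$.
\end{para}

\begin{theorem}[Structure Theorem]\label{th:A}
Fix $1\le k\le\infty$ and a coefficient field $\F$. There are a finite set $\Pi$ and, for each
$\pi\in\Pi$, integers $a_\pi,b_\pi$, points $l_\pi,l'_\pi\in L$ and a free monoid
$\cM_\pi\subset\cS\cap\Lambda_k^\perp$, of rank at most $\rho_k$, such that
$$(E^k_{*,*})_*\ \cong\ \bigoplus_{\pi\in\Pi}\ \bigoplus_{A\in\cM_\pi}
\cT_{-2\chi_h(l_\pi+A)}\big(\chi_h(l'_\pi+A)-\chi_h(l_\pi+A)\big)$$
as triple graded $\F[U]$--modules. The summand $(\pi,A)$ has positive length, level $a_\pi-(s,A)$
and homological degree $b_\pi$. In particular, taking $\F=\Q$,
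$$PE_k(T,Q,\hbar)=\sum_{\pi\in\Pi}\frac{\hbar^{b_\pi}T^{a_\pi}}{1-Q}
\Big(Q^{\chi_h(l_\pi)}\,\Theta_{\cM_\pi,\,k_h+2l_\pi}
-Q^{\chi_h(l'_\pi)}\,\Theta_{\cM_\pi,\,k_h+2l'_\pi}\Big),$$
and the term of each $\pi$ has nonnegative coefficients.
\end{theorem}

Even for $k=1$ and $\hbar=-1$ this lowers the rank $|\cV|$ of \cite{N} to $r'$. The bound $\rho_k$
is the best possible one for every $\Gamma$, $s$, $h$ and $k$.

\begin{theorem}\label{th:B}
Let $1\le k\le\infty$.

(a) The series $(1-Q)PE_k(T,Q,\hbar)$ is not a finite linear combination of series
$\hbar^bT^\alpha Q^\beta\Theta_{\cM,\kappa}$ $(\alpha,\beta\in\Q)$ of ranks smaller than $\rho_k$.

(b) For $n\gg0$ the total rank of $(E^k_{*,*})_n$ lies between two positive constant multiples of
$n^{(\rho_k-1)/2}$.
\end{theorem}

\begin{para}
We turn to (II). Write $|x|=\sqrt{-(x,x)}$, put $\sigma=|\sum_iE_i^*|$, and let $\Delta$ be the
diameter of the unit cube in this norm. Let $\tilde s$ be the generator of $L\cap\R_{\ge0}s$.
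\end{para}

\begin{theorem}[Degeneration Theorem]\label{th:C}
With coefficients in $\Z$ or in any field:

(a) $k_{(\Gamma,s)}\le1+6\sigma\Delta^2|s|$.

(b) For all $n\gg0$ one has $k(n)=\Omega+1$ or $k(n)=\Omega+e+1$.

(c) Up to a finite set, the weights with $k(n)=\Omega+e+1$ form a finite, possibly empty, union of
sequences $\{\chi_h(l+m\tilde s)+j\}_{m\ge0}$ with $l\in L$, $j\in\Z$. Hence $k(n)=\Omega+1$ for all
but $O(\sqrt x)$ of the weights $0\le n\le x$.

(d) For every list $\bn^{(0)}$ there is a pair $(\Gamma,s)$ with this list such that, for $h=0$,
the value $\Omega+e+1$ occurs infinitely often.
\end{theorem}

So for almost all weights the index depends neither on the graph nor on $h$. In the example with
$k(0)=7$ quoted above, $k(n)\le3$ for all large $n$, and $k(n)=2$ for almost all $n$. By (b),
$PE_k-PE_\infty$ has finitely many terms as soon as $k>\Omega+e$.

\begin{para}
Section \ref{s:half} treats the model case of a half-space. Section \ref{s:loc} contains the main
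tool: the solutions of a translation invariant linear system which are supported in a Euclidean ball
are sums of solutions of bounded diameter supported in the same ball. In Section \ref{s:pages} we
deduce that the changes of $E^k$ along a growing ball are determined locally and occur only near a
cone of dimension $\rho_k$. This gives Theorems \ref{th:A} and \ref{th:B}. Section \ref{s:deg}
proves Theorem \ref{th:C}. The main tool rests on compactness, so we obtain no explicit bound for
$|\Pi|$, or for the threshold in Theorem \ref{th:C}(b).
\end{para}

\section{Preliminaries}

\subsection{Conventions}
The $k$-th page of $s$ is the $\lceil k/e\rceil$-th page of $s/e$, with the levels multiplied by
$e$. The same reindexing applies to $\Lambda_k$ and $\rho_k$, while $\Omega$, $|s|$ and $k(n)-1$ are
multiplied by $e$. Therefore \emph{we assume from now on that $e=1$}, that is, $d:L\to\Z$ is onto.

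The coefficient ring $\K$ is $\Z$ or a field. We write $\chi=\chi_h$ and
$\langle x,y\rangle=-(x,y)$; balls and distances refer to this scalar product. With $c_h=-k_h/2$,
$$\chi(x)=\tfrac12|x-c_h|^2-\tfrac12|c_h|^2,\qquad \chi(x+y)=\chi(x)+\chi(y)+\langle x,y\rangle .$$
Thus $Y_n=\{l\in L:\chi(l)\le n\}$ is the set of lattice points of a ball. We also have
\begin{equation}\label{eq:mu}
\chi(x)=\mu(d(x))+\tfrac12\dist(x,c_h+\R s)^2,\quad\text{where}\quad
\mu(a)=\frac{(a-d(c_h))^2}{2|s|^2}-\frac{|c_h|^2}2 .
\end{equation}
Components of subsets of $L$ are defined by paths.

\begin{lemma}\label{l:slab}
Two points of equal level in one component of $\{l\in L:a-k<d(l)\le a\}$ differ by an element of
$\Lambda_k$. So each component lies in finitely many cosets of $\Lambda_k$.
\end{lemma}
\begin{proof}
If $x$ and $x+u$ lie in the component $\Sigma$ and $u\in\Lambda$, then $\Sigma+u=\Sigma$. Take
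$y\in\Sigma$ of maximal level. Then $\Sigma-y$ is connected, lies in $\{-k<d\le0\}$, and contains
$0$ and $u$.
\end{proof}

\subsection{The spectral sequence of a set of lattice points}
Let $\cC$ be the complex of finite cubical chains of $\R^\cV$ over $\K$. Its basis consists of the
cubes $(l,I)$, $l\in L$, $I\subset\cV$, with vertices $l+E_J$ $(J\subset I)$, where
$E_J=\sum_{j\in J}E_j$. The level of $(l,I)$ is $d(l)$, the smallest level of its vertices. Let
$F_a\cC$ be spanned by the cubes of level $\ge a$.

The \emph{support} $V(f)$ of a chain $f$ is the set of vertices of the cubes occurring in $f$. The
\emph{diameter} of $f$ is that of $V(f)$. For a submodule $N$ and a set $Y$ put
$$N(Y)=\{f\in N:V(f)\subset Y\}.$$
With $Z^k_a=\{f\in F_a\cC:\partial f\in F_{a+k}\cC\}$, the pages of the filtered complex $\cC(Y)$
are
\begin{equation}\label{eq:page}
\cE^k_a(Y)=Z^k_a(Y)\big/\big(Z^{k-1}_{a+1}(Y)+\partial(Z^{k-1}_{a-k+1}(Y))\big)
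\qquad(1\le k<\infty).
\end{equation}
We write $\cE^k_{a,b}$ for the part of homological degree $b$, which has index $(-a,a+b)$ in the
notation of \ref{ss:obj}, and $\cE^k=\oplus_a\cE^k_a$. These modules commute with increasing unions
of sets $Y$. Directly from \eqref{eq:page}:
\begin{equation}\label{eq:zero}
\text{$\cE^k_{a,0}(Y)$ is free on the components of $Y\cap\{d>a-k\}$ of maximal level exactly $a$.}
\end{equation}
A \emph{reduced cycle} is a cycle of positive degree, or a $0$--chain with coefficient sum zero.

\begin{lemma}\label{l:crit}
Let $Y\subset L$ be nonempty with $d$ bounded above on $Y$, and let $j\ge0$. Suppose that for each
$a$ every reduced cycle of $F_a\cC(Y)$ bounds in $F_{a-j}\cC(Y)$. Then $\cE^{j+1}(Y)\cong\K$.
\end{lemma}
\begin{proof}
Let $z\in Z_a^{j+1}(Y)$ have positive degree. Then $\partial z=\partial y$ with
$y\in F_{a+1}\cC(Y)$, and $z-y=\partial x$ with $x\in F_{a-j}\cC(Y)$. So $[z]=0$. In degree zero use
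\eqref{eq:zero}: all points of $Y$ of level $\ge a$ lie in one component of $Y\cap\{d\ge a-j\}$.
\end{proof}

\subsection{Translations}
Let $\tau_u$ denote translation by $u\in L$. Identify $\cC$ with the exterior algebra over $\K[L]$
on generators $\{\varepsilon_i\}_{i\in\cV}$, so that $\partial\varepsilon_i=\tau_{E_i}-1$. Then
$\eta_i=\varepsilon_i\wedge{}$ satisfies $\partial\eta_i+\eta_i\partial=\tau_{E_i}-1$. Adding signed
translates of these operators along a path $0=v_0,\dots,v_m=u$ we get an operator $\eta$ with
\begin{equation}\label{eq:eta}
\partial\eta+\eta\partial=\tau_u-1,\qquad V(\eta f)\subset\textstyle\bigcup_j\,(V(f)+v_j).
\end{equation}
Call the path \emph{$k$--admissible} if $d(u)\ge0$ and $d(v_j)>-k$ for all $j$.

\begin{lemma}\label{l:shift}
If the path is $k$--admissible, $z\in Z^k_a$, and $V(z)+v_j\subset Y$ for $0\le j\le m$, then
$[z]=[\tau_uz]$ in $\cE^k_a(Y)$.
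\end{lemma}
\begin{proof}
We have $\tau_uz-z=\partial\eta z+\eta\partial z$, and $\eta$ lowers levels by at most $k-1$. The
chain $\eta\partial z\in F_{a+1}\cC$ has boundary $(\tau_u-1)\partial z\in F_{a+k}\cC$, so it lies
in $Z^{k-1}_{a+1}(Y)$. Then $\partial\eta z\in F_a\cC$, so $\eta z\in Z^{k-1}_{a-k+1}(Y)$.
\end{proof}

The next lemma removes the restriction to the first quadrant. It is the filtered form of
N\'emethi's retraction \cite[Lemma 7.3.12]{NB}.

\begin{lemma}
For $k\ge1$ one has $(E^k_{-a,a+b})_n\cong\cE^k_{a,b}(Y_n)$, compatibly with $U$ and the
differentials.
\end{lemma}
\begin{proof}
For $x\in L$, $x\le0$, put $Y^x=\{l\in Y_n:l\ge x\}$. Then $\cC(Y^0)$ is the chain complex of $S_n$,
and $Y^x=Y_n$ for very negative $x$. If $x\ne0$, the minimality of $s_h$ gives $j$ with
$(x+s_h,E_j)\ge1$. Here $x_j<0$, since otherwise $(x,E_j)\le0$. For $l\ge x$ with $l_j=x_j$ we get
$\chi(l+E_j)-\chi(l)=1-(l+s_h,E_j)\le0$. The quotient $\cC(Y^x)/\cC(Y^{x+E_j})$ is spanned by the
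cubes $(l,I)$ of $Y^x$ with $l_j=x_j$, so $-\eta_j$ defines a level preserving contraction of it.
Hence $Y^{x+E_j}\subset Y^x$ induces an isomorphism on $\cE^1$. Repeat until $x=0$.
\end{proof}

\section{The spectral sequence of a half-space}\label{s:half}

\subsection{The algorithm at the level of chains}
Put $\cH_a=\{l\in L:d(l)\le a\}$. This section does not use the intersection form. It applies to any
lattice with a basis $E_1,\dots,E_m$ and a surjection $d:L\to\Z$ with $n_i=d(E_i)\ge0$. The change of
basis in the next proof is the one used for connectedness in \cite{JT,DPV}; we follow its effect on
the whole chain complex.

\begin{proposition}\label{p:half}
(a) Every reduced cycle of $F_a\cC(\cH_0)$ bounds in $F_{a-\Omega}\cC(\cH_0)$.

(b) $L/\Lambda_k$ is free of rank $\rho_k$. In particular $\Lambda_k=\Lambda$ if and only if
$k>\Omega$.
\end{proposition}
\begin{proof}
Let $R=\K[\cH_0][t]$, where $\K[\cH_0]$ is the monoid algebra with basis $\{x^l\}_{l\in\cH_0}$. This
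is a domain, graded by $\deg x^l=-d(l)$ and $\deg t=1$. Let $K$ be the Koszul complex over $R$ of the
elements
$$f_i=t^{n_i}-x^{-E_i}\qquad(1\le i\le m),$$
with exterior generators $\varepsilon_i$ of degree $n_i$. Sending $t^cx^l\varepsilon_I$ to the cube
$(l-E_I,I)$ identifies the part of degree $j$ of $K$ with $F_{-j}\cC(\cH_0)$. Multiplication by $t$
becomes the inclusion. The reduced $0$--cycles form the kernel of $R\to\K[t]$,
$x^l\mapsto t^{-d(l)}$. So (a) says that $t^\Omega$ kills the reduced homology of $K$. Moreover,
$u\in\Lambda$ lies in $\Lambda_k$ if and only if $t^{k-1}(x^u-1)$ is a boundary.

We use induction on $m+\sum n_i$. Since $f_1$ is not a zero divisor, $K$ is quasi-isomorphic to the
Koszul complex $\bar K$ of $f_2,\dots,f_m$ over $\bar R=R/(f_1)$. If $m=1$ then $\bar K=\K[t]$ and
both claims are clear. If some $n_i$ vanishes, say $n_1=0$, then $\bar K$ is the complex of
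$L/\Z E_1$, and $\Lambda_k$ is the preimage of the corresponding group. So induction applies.

Otherwise we may assume that $m\ge2$ and $0<n_1\le n_i$ for all $i$. Consider the basis $E_1'=E_1$,
$E_i'=E_i-E_1$ $(i\ge2)$, and mark its objects by primes. This is one step of the algorithm, so
$\Omega=n_1+\Omega'$. The ring $R$ does not change, $f_1'=f_1$, and for $i\ge2$
$$f_i=t^{n_i}-x^{-E_1}x^{-E_i'}\equiv t^{n_1}f_i'\pmod{f_1}.$$
Hence $\bar K$ is $\bar K'$ with its differential multiplied by $t^{n_1}$. As $t$ is a prime of $R$
which does not divide $f_1$, it is not a zero divisor in $\bar R$. So $\bar K$ and $\bar K'$ have
the same reduced cycles, and the boundaries of $\bar K$ are $t^{n_1}$ times those of $\bar K'$. This
proves (a). For $k>n_1$ it also gives $\Lambda_k=\Lambda'_{k-n_1}$, and we have
$\rho_k=\rho'_{k-n_1}$. For $k\le n_1$ the slab $\{-k<d\le0\}$ contains no edge, so $\Lambda_k=0$,
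and $\rho_k=m$. This proves (b).
\end{proof}

\subsection{A half-space with an incomplete top layer}

\begin{corollary}\label{c:half}
$\cE^{\Omega+1}(\cH_a)\cong\K$. If $\cH_{a-1}\subset Y\subset\cH_a$, then
$\cE^{\Omega+2}(Y)\cong\K$.
\end{corollary}
\begin{proof}
We may take $a=0$. The first claim follows from Proposition \ref{p:half}(a) and Lemma \ref{l:crit}.
By the same proposition, a point of level $0$ is joined to a point of level $-1$ by a path in
$\{-\Omega-1\le d\le0\}$. Keep the part after the last visit to level $0$ and translate it. We get a
path $0=v_0,\dots,v_m=u$ with $d(u)=-1$ and $-\Omega-1\le d(v_j)\le-1$ for $j\ge1$. By
\eqref{eq:eta}, a reduced cycle $z\in F_c\cC(Y)$ is homologous in $F_{c-\Omega-1}\cC(Y)$ to
$\tau_uz\in F_{c-1}\cC(\cH_{-1})$. The latter bounds in $F_{c-1-\Omega}\cC(\cH_{-1})$. Now apply
Lemma \ref{l:crit}.
\end{proof}

\section{The Locality Theorem}\label{s:loc}

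\subsection{The statement}
In this section $L$ is any lattice in a Euclidean space and $\Lambda\subset L$ is any subgroup. Let
$\Lambda$ act freely, with finitely many orbits, on a set $\cB$. Suppose that each $\beta\in\cB$ has
a finite nonempty support $V(\beta)\subset L$, with $V(\tau_u\beta)=V(\beta)+u$. For elements and
submodules of the free $\K$--module $\K\cB$, define $V(f)$, the diameter and $N(Y)$ as before.

\begin{theorem}[Locality Theorem]\label{th:loc}
For every $\K[\Lambda]$--submodule $N\subset\K\cB$ there is a constant $D$ such that, for every
closed ball $B$, the $\K$--module $N(B)$ is generated by its elements of diameter $\le D$.
\end{theorem}

We first treat half-spaces. That case amounts to the existence of a universal Gr\"obner basis. We
include the compactness proof, due to Schwartz \cite{Sch} (see also \cite{Si}), in the form needed
here.

\begin{lemma}\label{l:ugb}
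There is a constant $D_0$ such that for every real linear function $\varphi$ the module
$N(\{\varphi\le0\})$ is generated by its elements of diameter $\le D_0$.
\end{lemma}
\begin{proof}
Identify $\cB$ with the set of monomials $x^\alpha\beta_i$ $(\alpha\in\Z^p)$ of a free module of
finite rank over $\K[x_1^{\pm1},\dots,x_p^{\pm1}]$. Let $\cB_j$ be the finite set of monomials with
$\alpha\ge0$ and $\sum\alpha_\nu\le j$, and put $N_j=N\cap\K\cB_j$. By homogenization,
$\oplus_jN_j$ is a graded submodule of the finitely generated $\K[x_0,\dots,x_p]$--module
$\oplus_j\K\cB_j$.

Let $\prec$ be a $\Lambda$--invariant total order of $\cB$. The leading terms (with coefficients) of
the homogeneous elements of $\oplus_jN_j$ span a submodule ${\rm In}$. It is generated by the leading
terms of a finite set $G_\prec$ of homogeneous elements. Let $\prec'$ be any invariant total order
which selects the same leading terms in $G_\prec$, and let $f\in N_j$. Run through $\cB_j$ in
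$\prec'$--decreasing order. Whenever the current term is nonzero and lies in ${\rm In}$, cancel it
by a combination of translates of elements of $G_\prec$ which lie in $N_j$ and have this leading
monomial. Apart from this term, only $\prec'$--smaller terms change. The remainder lies in $N_j$ and
has no nonzero term in ${\rm In}$, so it is zero. Thus $f$ is a combination of translates of
elements of $G_\prec$ whose monomials are all $\preceq'$ the leading monomial of $f$. After a
translation this applies to every $f\in N$.

The invariant total orders form a closed subset of the compact space $\{0,1\}^{\cB\times\cB}$, and
the orders $\prec'$ above form a neighbourhood of $\prec$. So one finite set $G\subset N$ works for
all orders. Let $D_0$ bound the diameters of its elements. Given $\varphi$, order $\cB$ by
$\max\varphi(V(\beta))$ and break ties by a fixed invariant order. The claim follows.
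\end{proof}

\subsection{Proof of Theorem \ref{th:loc}}
Suppose that for each integer $m$ there is a ball $B_m$ for which $N(B_m)$ is not generated in
diameter $\le m$. Only $B_m\cap L$ matters, so we may assume that the lattice points have distinct
distances from the centre. Then take the smallest radius for which the failure occurs. Now
$\partial B_m$ contains exactly one lattice point $p_m$, and $N(B_m\setminus\{p_m\})$ is generated in
diameter $\le m$. Choose $f_m\in N(B_m)$ outside the span of the elements of $N(B_m)$ of diameter
$\le m$. Then $p_m\in V(f_m)$, so the $p_m$ lie in finitely many $\Lambda$--orbits. After passing to a
subsequence, translating by $\Lambda$ and moving the origin, we may assume that $p_m=0$. Thus
$$B_m=\{x:|x|^2+\lambda_m(x)\le0\}\quad\text{with $\lambda_m$ linear.}$$
Pass to a further subsequence such that, for each $x\in L$, the limit
$\lambda(x)=\lim\lambda_m(x)$ exists in $[-\infty,\infty]$, and `$x\in B_m$' is eventually true or
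eventually false. Let $B_\infty\subset L$ be the set where it is eventually true. It contains every
$x$ with $\lambda(x)=-\infty$.

Let $L_0\subset L$ be the subgroup on which $\lambda$ is finite, and let $\lambda^0_m$ be the
composite of $\lambda_m$ with the orthogonal projection to $L_0\otimes\R$. There is $C$ with
$|\lambda_m^0(x)|\le C|x|$ for all $m$ and $x$. The function $\varphi_m=\lambda_m-\lambda^0_m$
vanishes on $L_0$, and $\varphi_m(x)\to\lambda(x)=\pm\infty$ for $x\in L\setminus L_0$. For large $m$
we have:
\begin{enumerate}
\item[(i)] $B_m\cap L_0\subset B_\infty$. Indeed, the points of $B_m\cap L_0$ satisfy $|x|\le C$.
\item[(ii)] $\varphi_m\le0$ on $B_m\cap L$. For $|x|>C$ use $\varphi_m(x)\le-|x|^2+C|x|$. Each of the
finitely many $x\in L\setminus L_0$ with $|x|\le C$ eventually has $\varphi_m(x)<0$ or
$x\notin B_m$.
\item[(iii)] If $x\in L\setminus L_0$, $|x|\le D_0$ and $\varphi_m(x)\le0$, then
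$\lambda(x)=-\infty$. Again only finitely many points are involved.
\end{enumerate}
By (ii) and Lemma \ref{l:ugb}, $f_m$ is a sum of elements of $N(\{\varphi_m\le0\})$ of diameter
$\le D_0$. Let $g_m$ be the sum of those whose support meets $L_0$. Then $V(f_m-g_m)$ is disjoint
from $L_0$. We claim that $g_m\in N(B_\infty)$. A point of $V(g_m)\cap L_0$ lies in $V(f_m)$, hence
in $B_\infty$ by (i). Any other point of $V(g_m)$ has the form $x_0+x$ with $x_0\in L_0$ and $x$ as
in (iii), so it lies in $B_\infty$ too.

Let $\pr_0$ be the projection of $\K\cB$ to the span of the finitely many $\beta$ with
$0\in V(\beta)$. Since $\K$ is Noetherian, there are $z_1,\dots,z_t\in N(B_\infty)$ whose images
generate $\pr_0N(B_\infty)$. For large $m$ they lie in $N(B_m)$ and have diameter $\le m$. Write
$\pr_0f_m=\pr_0g_m=\sum c_i\pr_0z_i$. Then $f_m-\sum c_iz_i\in N(B_m\setminus\{0\})$, and this
module is generated in diameter $\le m$. This contradicts the choice of $f_m$. \qed

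\section{The pages $E^k_{*,*}$}\label{s:pages}

Here $k$ is finite. The case $k=\infty$ of Theorems \ref{th:A} and \ref{th:B} then follows from
Theorem \ref{th:C}(a), whose proof in \ref{ss:unif} is independent of this section.

\subsection{The points at which a page can change}

\begin{para}\label{p:pres}
Fix $a$ and $b$. Consider the complex $W=F_{a-k+1}\cC/F_{a+k}\cC$. Its basis consists of the cubes
with levels in $(a-k,a+k)$, and these form finitely many $\Lambda$--orbits. Define the
$\K[\Lambda]$--submodules
$$Z=\{z\in F_aW_b:\partial z=0\},\qquad
P=\{x+y:\ x\in Z\cap F_{a+1}W,\ y\in W_{b+1},\ \partial y\in F_aW\}$$
of $W$, and the map $\delta:P\to Z$, $\delta(x+y)=x+\partial y$. Then $V(\delta p)\subset V(p)$.
Since $F_{a+k}\cC\subset Z^{k-1}_{a+1}$, formula \eqref{eq:page} becomes
\begin{equation}\label{eq:pres}
\cE^k_{a,b}(Y)=Z(Y)/\delta(P(Y)).
\end{equation}
If $d(u)\ge0$, then $\tau_u$ acts on $Z$ and $P$ and commutes with $\delta$. Different values of $a$
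give translated data, and only finitely many $b$ matter. So the constants obtained below from
Theorem \ref{th:loc} can be taken independent of $a$ and $b$.

Let $\cG$ consist of the vectors $E_i$ and of a finite symmetric generating set of $\Lambda_k$. Put
$$\cK_k=\{\xi\in L\otimes\R:\langle\xi,g\rangle\ge0\ \text{for all }g\in\cG\}.$$
This is the intersection of the real Lipman cone with $\Lambda_k^\perp$.
\end{para}

\begin{proposition}\label{p:reg}
There is a constant $C=C(k)$ with the following property. Let $B$ be a closed ball with centre $c$
and interior $B^\circ$. If $\dist(l-c,\cK_k)>C$ for all $l\in L\cap\partial B$, then
$\cE^k(L\cap B^\circ)\to\cE^k(L\cap B)$ is an isomorphism.
\end{proposition}
\begin{proof}
Move the centre slightly to a generic position and let the radius grow. Then the points of
$L\cap\partial B$ are acquired one at a time. So, at the cost of increasing $C$ by one, we may assume
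that there is only one such point $l$. Put $Y=L\cap B^\circ$, $Y'=Y\cup\{l\}$ and $\xi=l-c$. Let $D$
be a constant of Theorem \ref{th:loc} for both $Z$ and $P$.

We claim that for large $C$ there is a $k$--admissible path $0=v_0,\dots,v_m=u$, $m\ge1$, with
\begin{equation}\label{eq:in}
x+v_j\in Y\quad\text{whenever } x\in Y',\ |x-l|\le D,\ j\ge1 .
\end{equation}
By Hoffman's inequality \cite{Ho}, $\dist(\xi,\cK_k)$ is at most a constant times
$\max_{g\in\cG}\max\{0,-\langle\xi,g\rangle\}$. So, by the choice of $C$, we can ensure that
$\langle\xi,u\rangle$ is below any prescribed bound for some $u\in\cG$. If $u=E_i$ take the path
$0,E_i$. Otherwise $u\in\Lambda_k$, and we fix in advance a path $0=w_0,\dots,w_m=u$ in
$\{-k<d\le0\}$. We rotate it as in the classical cycle lemma. Extend it by $w_{j+m}=w_j+u$, choose
$j_0$ which maximizes the periodic function $j\mapsto\langle\xi,w_j-\frac jmu\rangle$, and put
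$v_j=w_{j_0+j}-w_{j_0}$. In both cases the path is $k$--admissible, belongs to a fixed finite list,
and satisfies $\langle\xi,v_j\rangle\le\frac jm\langle\xi,u\rangle$. For $|x-l|\le D$ and $j\ge1$ we
get
$$|x+v_j-c|^2-|x-c|^2\le2\langle\xi,v_j\rangle+2D|v_j|+|v_j|^2<0$$
if $C$ is large. This proves \eqref{eq:in}.

\emph{Surjectivity.} The module $Z(Y')$ is generated by elements $z$ of diameter $\le D$. If
$l\notin V(z)$ then $z\in Z(Y)$. Otherwise \eqref{eq:in} gives $\tau_uz\in Z(Y)$, and
$[z]=[\tau_uz]$ in $\cE^k(Y')$ by Lemma \ref{l:shift}.

\emph{Injectivity.} Suppose that $z\in Z(Y)$ equals $\delta p$ with $p\in P(Y')$. By locality,
$p=p_1+p_2$, where $p_1\in P(Y)$, and $p_2\in P(Y')$ is supported within distance $D$ of $l$. Then
$z_2=\delta p_2=z-\delta p_1$ lies in $Z(Y)$ and is supported within distance $D$ of $l$. By
\eqref{eq:in} we have $\tau_up_2\in P(Y)$, and Lemma \ref{l:shift} gives
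$[z]=[z_2]=[\tau_uz_2]=[\delta\tau_up_2]=0$ in $\cE^k(Y)$.
\end{proof}

\subsection{Proof of the Structure Theorem}
Let $\K=\F$.

\begin{para}
Order $L$ by the values of $\chi$, and break ties lexicographically. This order $\prec$ has the type
of $\Z_{\ge0}$. Denote its initial segments by $Y_{\prec l}$ and $Y_{\preceq l}$. Any finite number
of nonempty initial segments can be cut out by concentric balls, each with exactly one lattice point
on its boundary, with centre at distance $<1$ from $c_h$. Indeed, take the centre $c_h-\epsilon w$,
where $\langle w,\cdot\rangle$ induces the lexicographic order on a large $Y_n$ and $\epsilon>0$ is
small.

For fixed $a,b$, the finite dimensional spaces $\cE^k_{a,b}(Y_{\preceq l})$, $l\in L$, form a
representation of $(L,\prec)$. Such a representation of a totally ordered countable set is a direct
sum of interval modules \cite{CB}. Every class eventually dies: apply Lemma \ref{l:shift} to the path
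$0,E_i$ with $n_i>0$, and note that $\tau_{E_i}Z^k_a\subset Z^{k-1}_{a+1}$. So all the intervals have
the form $[l,l')$ with $l\prec l'$. Let $\nu_{a,b}(l,l')$ be the multiplicity of $[l,l')$.
\end{para}

\begin{lemma}\label{l:bars}
There are a finite set $\Xi\subset L$ containing $0$, and an integer $C'$, such that:

(a) if $\nu_{a,b}(l,l')\ne0$, then $l'-l\in\Xi$, $|a-d(l)|\le C'$, and $\langle l,g\rangle\ge-C'$
for all $g\in\cG$;

(b) $\nu_{a,b}(l,l')$ depends only on $b$, $a-d(l)$, $l'-l$ and the signs $(+,0,-)$ of the numbers
$\chi(l+x)-\chi(l+y)$, $x,y\in\Xi$.
\end{lemma}
\begin{proof}
For finite $Y\subset Y'$ put $G(Y,Y')=\{p\in P(Y'):V(\delta p)\subset Y\}$. By \eqref{eq:pres}, the
map $\cE^k_{a,b}(Y)\to\cE^k_{a,b}(Y')$ has rank
$$r(Y,Y')=\dim Z(Y)-\dim G(Y,Y')+\dim\ker(\delta|_{P(Y')}).$$
On the other hand,
$$\nu_{a,b}(l,l')=r(Y_{\preceq l},Y_{\prec l'})-r(Y_{\preceq l},Y_{\preceq l'})
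-r(Y_{\prec l},Y_{\prec l'})+r(Y_{\prec l},Y_{\preceq l'}).$$
Let $\pr_l$ be the projection to the span of the cubes with vertex $l$. The kernel of $\pr_l\delta$
on $G(Y_{\preceq l},Y')$ is $G(Y_{\prec l},Y')$. Hence
\begin{equation}\label{eq:nu}
\nu_{a,b}(l,l')=\dim\pr_l\delta\,G(Y_{\preceq l},Y_{\preceq l'})
-\dim\pr_l\delta\,G(Y_{\preceq l},Y_{\prec l'}).
\end{equation}
Apply Theorem \ref{th:loc} to the graph $\{(\delta p,p):p\in P\}\subset W\oplus W$ and to the
orthogonal sum $L\oplus\Z$, placing the supports of the first copy of $W$ in $L\times\{0\}$ and those
of the second in $L\times\{1\}$. Two balls with common centre $c$ and radii $\varrho\le\varrho'$ are
the slices at heights $0$ and $1$ of one ball, whose centre is $(c,(1+\varrho'^2-\varrho^2)/2)$.
Therefore both spaces $G$ in \eqref{eq:nu} are generated by elements of diameter at most a constant
$D'$.

Put $\Xi=\{x\in L:|x|\le D'\}$. A generator $p$ with $\pr_l\delta p\ne0$ has $l\in V(p)$, so
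$V(p)\subset l+\Xi$. Thus \eqref{eq:nu} remains true if all the sets in it are intersected with
$l+\Xi$. It follows that $\nu_{a,b}(l,l')=0$ if $l'-l\notin\Xi$. Part (b) follows by translation
invariance, since the listed signs determine the order on $l+\Xi$.

If $\nu_{a,b}(l,l')\ne0$, then $l$ is a vertex of a cube of $W$, which bounds $|a-d(l)|$. Also,
$\cE^k(Y_{\prec l})\to\cE^k(Y_{\preceq l})$ is not onto. So $\dist(l-c_h,\cK_k)\le C+1$ by
Proposition \ref{p:reg}, and this bounds $\langle l,g\rangle$ from below.
\end{proof}

\begin{para}
Fix the values of $b$, $a-d(l)$ and $l'-l$, and the signs in Lemma \ref{l:bars}(b). By part (a),
only finitely many choices give a nonzero multiplicity. Each $\chi(l+x)-\chi(l+y)$ is an integer
valued affine function of $l$. So the points $l$ which realize such a choice are the integral
solutions of a finite system of rational linear inequalities, and they satisfy
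$\langle l,g\rangle\ge-C'$ for $g\in\cG$.

The set of integral solutions of such a system is a finite disjoint union of sets $l_\pi+\cM_\pi$
with $\cM_\pi$ a free monoid (Gordan's lemma and the theorem of Eilenberg--Sch\"utzenberger
\cite{ES}). The inequalities $\langle l,g\rangle\ge-C'$ force
$\cM_\pi\subset\cK_k\cap L=\cS\cap\Lambda_k^\perp$. So the rank of $\cM_\pi$ is at most $\rho_k$, by
Proposition \ref{p:half}(b). Repeat each index $\pi$ according to its multiplicity. Then the
intervals, for all $a$ and $b$ together, are exactly the $[\,l_\pi+A,\ l'_\pi+A)$ with $A\in\cM_\pi$,
in level $a_\pi+d(A)$ and degree $b_\pi$.

Finally, restrict to the initial segments $Y_n$. An interval $[l,l')$ contributes to the weights
$\chi(l)\le n<\chi(l')$, so it gives $\cT_{-2\chi(l)}(\chi(l')-\chi(l))$. The sign of
$\chi(l')-\chi(l)$ depends only on $\pi$, and we discard the indices for which it is zero. This
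proves the decomposition. The formula for $PE_k$ follows from
$\chi(l+A)=\chi(l)-(A,A+k_h+2l)/2$, since ranks over $\Z$ equal dimensions over $\Q$. \qed
\end{para}

\begin{remark}
For $k=1$ the complex $W$ splits according to the coordinates $\{l_i\}_{i\in\Supp(s)}$ of the cubes
$(l,I)$, see \cite[\S7.1]{N}. The proof applies to each summand, with $\Lambda_1$ in place of
$\Lambda$. Hence the multivariable series ${\bf PE}_1({\bf T},Q,\hbar)$ has the same form, with
$T^{a_\pi-(s,A)}$ replaced by a fixed monomial times $\prod_iT_i^{n_iA_i}$.
\end{remark}

\subsection{The rank of the theta series. Proof of Theorem \ref{th:B}}

\begin{para}{\it Part (a).}
Let $a\to\infty$ and put $n=\lceil\mu(a+1)\rceil-1$. By \eqref{eq:mu}, $Y_n$ has no point of level
$>a$, and its points of level $a$ are the points of a coset of $\Lambda$ in a ball of the hyperplane
$\{d=a\}$, with radius of order $\sqrt a$. Since $\Lambda/\Lambda_k$ has rank $\rho_k-1$, they meet
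at least a positive constant times $a^{(\rho_k-1)/2}$ cosets of $\Lambda_k$. By Lemma \ref{l:slab}
and \eqref{eq:zero}, this is a lower bound for the coefficient of $T^aQ^n\hbar^0$ in $PE_k$.

The coefficient of $T^aQ^n$ in $T^\alpha Q^\beta\Theta_{\cM,\kappa}/(1-Q)$ is at most the number of
$A\in\cM$ with
$$d(A)=a-\alpha,\qquad |A+\kappa/2|^2\le2n+O(1)=a^2/|s|^2+O(a).$$
The component of such an $A$ orthogonal to $s$ has length $O(\sqrt a)$. Let $\rho$ be the rank of
$\cM$. If $\rho=0$ there is no such $A$ for large $a$. If $\rho\ge1$, then $d$ is nonzero on $\cM$,
so these points lie in a translate of a fixed lattice of rank $\rho-1$. Their number is
$O(a^{(\rho-1)/2})$. Hence a rank $\rho\ge\rho_k$ must occur.
\end{para}

\begin{para}{\it Part (b).}\label{p:low}
A summand $(\pi,A)$ of Theorem \ref{th:A} is nonzero in weight $n$ only if $|A|=\sqrt{2n}+O(1)$.
There are $O(n^{(\rho_k-1)/2})$ such summands, which is the upper bound.

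We prove the lower bound in homological degree zero, over any $\K$. It is trivial if $\rho_k=1$. If
$\rho_k\ge2$, the lattice $L_k=L\cap\Lambda_k^\perp$ contains some $u\ne0$ with $d(u)=0$. Let
$\Sigma$ be the component of $0$ in $\{-k<d\le0\}$. By Lemma \ref{l:slab}, its neighbours of positive
level lie in $\Psi+\Lambda_k$ for a finite set $\Psi\subset\{d>0\}$. For $l\in L_k$, $v\in\Psi$ and
$w\in\Lambda_k$ we have
$$\chi(l+v+w)-\chi(l+u)\ \ge\ \langle l,v-u\rangle+\min\chi-\chi(u).$$
As $\langle s,v-u\rangle>0$, the right side is positive for all sufficiently long $l$ in some open
circular cone around $s$. Suppose that such an $l$ satisfies $\chi(l)\le n<\chi(l+u)$. Then its
component in $Y_n\cap\{d>d(l)-k\}$ lies in $l+\Sigma$, so it is a basis element in \eqref{eq:zero}.
Distinct points $l$ give distinct elements, by Lemma \ref{l:slab} and $L_k\cap\Lambda_k=0$.

For a small fixed $\epsilon>0$ and large $n$, the cap
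$\{l\in L_k\cap Y_n:d(l)\ge(1-\epsilon)|s|\sqrt{2n}\}$ consists of such long vectors of the cone.
Since $s\in\Lambda_k^\perp$, its cardinality has order $n^{\rho_k/2}$. Each set $l+\Z u$ contains
$O(\sqrt n)$ points of the cap, and the last one satisfies $\chi(l)\le n<\chi(l+u)$. This gives the
lower bound. \qed
\end{para}

\section{The degeneration index}\label{s:deg}

\subsection{The uniform bound. Proof of Theorem \ref{th:C}(a)}\label{ss:unif}
Let $Y_n\ne\emptyset$, and let $\varrho$ be the radius of the ball $\{\chi\le n\}$. The levels in
$Y_n$ differ by at most $2\varrho|s|$, so $k(n)\le1+2\varrho|s|$. Thus we may assume that
$\varrho>3\sigma\Delta^2$. Note that $\sigma\Delta\ge\langle\sum_iE_i^*,E_j\rangle=1$.

Let $S$ be the union of all cubes with vertices in $Y_n$. It lies in the ball, and it contains the
concentric ball $B'$ of radius $\varrho-\Delta\ge2\sigma\Delta^2$. For $x\in L\otimes\R$ write
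$\xi=x-c_h=\sum_i\alpha_iE_i^*$, so $\alpha_i=\langle\xi,E_i\rangle$. As all
$\langle E_i^*,E_j^*\rangle$ are positive, $|\xi|\le\sigma\max_i|\alpha_i|$. Outside the interior of
$B'$ consider the Lipschitz vector field
$$\dot x_i=-\sgn(\alpha_i)\cdot\max\{0,\ |\alpha_i|-|\xi|/(2\sigma)\}.$$
Along its flow
$$\frac{\rm d}{{\rm d}t}|\xi|=\frac{\sum_i\alpha_i\dot x_i}{|\xi|}
\le-\frac{\sum_i|\dot x_i|}{2\sigma}\le-\frac{|\xi|}{4\sigma^2}.$$
Stopping the flow at $B'$, we get a deformation of $S$ into $B'$ whose trajectories have
$\ell^1$--length at most $2\sigma\Delta$. Since $n_i\le\Delta|s|$, the level drops by at most
$2\sigma\Delta^2|s|$ along them.

This deformation stays in the closed set $S$. Indeed, let $x\in S\setminus B'$, and let
$\square\subset S$ be the smallest cube containing $x$. For a short time only coordinates with
$|\alpha_i|\ge|\xi|/(2\sigma)\ge\Delta^2$ move, in the directions $-\sgn(\alpha_i)E_i$. So the
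trajectory stays in a cube $\square'$ obtained by extending $\square$ in some of these directions.
Along an edge of $\square'$ in such a direction, with midpoint $y$, the weight changes by
$-\sgn(\alpha_i)\langle y-c_h,E_i\rangle\le-|\alpha_i|+\Delta^2\le0$. Hence $\square'\subset S$.

Consequently $S\cap\{d\ge a\}$ is deformed, within $S\cap\{d\ge a-2\sigma\Delta^2|s|\}$, into a
convex subset of the latter. The latter set is covered by cubes of $S$ of level at least
$a-2\sigma\Delta^2|s|-\Delta|s|$. So Lemma \ref{l:crit} applies with
$j=\lfloor3\sigma\Delta^2|s|\rfloor$, and $k(n)\le j+1$. \qed

\subsection{Large weights. Proof of Theorem \ref{th:C}(b)--(c)}
Let $a(n)=\max d(Y_n)$, which tends to infinity with $n$, and put
$\widehat Y_n=\cH_{a(n)-1}\cup Y_n$. The next statement says that from the page $\Omega+1$ on only
the top layer of $Y_n$ matters. Let $C=C(\Omega+1)$ be the constant of Proposition \ref{p:reg}.

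\begin{proposition}\label{p:top}
For $n\gg0$ the inclusion $Y_n\subset\widehat Y_n$ induces isomorphisms on $\cE^k$ for all
$k>\Omega$. If moreover $n\ge\mu(a(n))+C^2/2$, then the same holds for $Y_n\subset\cH_{a(n)}$.
\end{proposition}
\begin{proof}
It suffices to treat $k=\Omega+1$. Then $\cK_k=\R_{\ge0}s$ by Proposition \ref{p:half}(b). Write
$a=a(n)$, and put $\gamma=a$ in the first case and $\gamma=a+\frac12$ in the second. For $t\ge0$
consider
$$B_t=\{x:\ \chi(x)+t\,(d(x)-\gamma)\le n+\tfrac12\},$$
a ball with centre $c_h-ts$. It contains no lattice point of level $>a$. The finite sets $L\cap B_t$
increase with $t$, starting from $Y_n$. Their union is $\widehat Y_n$ in the first case and $\cH_a$
in the second. They change at a discrete set of times, from $L\cap B_t^\circ$ to $L\cap B_t$. Any
$l\in L\cap\partial B_t$ satisfies $d(l)<\gamma$ and $\chi(l)>n$.

By Proposition \ref{p:reg} it is enough to show that such an $l$ has distance $>C$ from the ray
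$c_h-ts+\R_{\ge0}s$. Suppose not. Then $l$ is within $2C$ of the point of $B_t$ of maximal level, so
$d(l)\ge a-2C|s|$. By \eqref{eq:mu},
$$n<\chi(l)\le\mu(d(l))+C^2/2 .$$
If $d(l)\le a-1$ and $a$ is large, then the right side is at most $\mu(a)\le n$, a contradiction.
The value $d(l)=a$ occurs only in the second case, where it contradicts the assumption on $n$.
\end{proof}

Let $n\gg0$. By Proposition \ref{p:top} and Corollary \ref{c:half}, $\cE^{\Omega+2}(Y_n)\cong\K$.
Hence $(E^\infty)_n\cong\K$ and $k(n)\le\Omega+2$. If $\Omega\ge1$, then $\rho_\Omega\ge2$, and the
rank of $\cE^\Omega(Y_n)$ tends to infinity by \ref{p:low}. Hence $k(n)\ge\Omega+1$, which is
trivial for $\Omega=0$. This proves (b).

The same two statements give $k(n)=\Omega+1$ if $n\ge\mu(a(n))+C^2/2$. It remains to consider the
pairs of integers $(a,n)$ for which $n<\mu(a)+C^2/2$ and the layer $Y_n\cap\{d=a\}$ is nonempty. For
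large $a$ such a pair has $a=a(n)$, since $\mu(a+1)-\mu(a)\to\infty$. By Proposition \ref{p:top},
$k(n)$ then depends only on this layer, up to translation. By \eqref{eq:mu}, the bijection
$$(a,n)\mapsto\big(a+d(\tilde s),\ n+\mu(a+d(\tilde s))-\mu(a)\big)$$
of the set of these pairs translates the layer by $\tilde s$. It has finitely many orbits. Along an
orbit the weights are $\chi(l+m\tilde s)+n-\chi(l)$, where $l$ is any point of the layer. This proves
(c). \qed

\subsection{Examples. Proof of Theorem \ref{th:C}(d)}
We take $h=0$. In each example $a\to\infty$ while $n-\mu(a)$ stays bounded, so eventually $a=a(n)$.
To get $k(n)=\Omega+2$ it suffices, by \eqref{eq:zero}, to find two points of level $a$ in different
components of $Y_n\cap\{d\ge a-\Omega\}$.

\begin{example}{\bf ($r'=1$)}
Take the unimodular graph of $\Sigma(2,3,7)$. Its minimal weight is $0$, and its set $Y_0$ has two
components \cite[\S5.5]{N}. Attach a new vertex $v$ with very negative Euler number, and put
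$s=E_v^*$. By unimodularity, the restriction of $\chi$ to any level $a$ is the weight function of
$\Sigma(2,3,7)$, up to an integral translation and an additive constant. Let $n$ be its minimum. Then
the top layer has two components, and $k(n)=2=\Omega+2$.
\end{example}

\begin{example}{\bf (Any list with $r'\ge2$)}
Let $\bar L=\Z^{r'}$ with the level function given by the list, and let
$\bar\Lambda_\Omega\subset\bar\Lambda$ be its groups. The quotient $\bar\Lambda/\bar\Lambda_\Omega$
is free and nonzero. Consider the paths in $\bar L$ from $0$ to $\bar\Lambda$ whose inner points have
levels in $[-\Omega,-1]$. By Lemma \ref{l:slab}, the classes of their endpoints form a finite set
$\Phi\subset\bar\Lambda/\bar\Lambda_\Omega$. Choose an even $N>0$ which divides no nonzero element of
$\Phi$.

Let $\Gamma$ be a string of $r'$ vertices with Euler number $-M-2$, each of which also carries $MN$
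end vertices with Euler number $-N$. Put the arrows on the string. Let $x\in\bar L$ be the
coordinates of the string and $y_{ij}$ those of the end vertices. Completing squares gives
$$\chi(x,y)=\bar\chi(x)+\frac1{2N}\sum_{i,j}\big(Ny_{ij}-x_i-\tfrac N2+1\big)^2,$$
where the quadratic part of $\bar\chi$ is $\sum x_i^2-\sum x_ix_{i+1}$. So $\Gamma$ is negative
definite. The last term can be made zero if $x\in x^0+N\bar L$, where $x_i^0=1-N/2$. Otherwise it is
at least $M/2$.

Fix $u\in\bar\Lambda\setminus\bar\Lambda_\Omega$ and let $a\equiv d(x^0)\pmod N$. The points of level
$a$ in $x^0+N\bar L$ form a coset of $N\bar\Lambda$. So two of them, of the form $x$ and $x+Nu$, have
$\bar\chi\le\mu(a)+C_0$, with $C_0$ independent of $a$ and $M$. Take $M>2C_0$ and
$n=\lfloor\mu(a)+C_0\rfloor$. Both points lift to the top layer of $Y_n$, and this whole layer
projects into $x^0+N\bar L$.

Suppose that a path in $Y_n\cap\{d\ge a-\Omega\}$ joins the two lifts. Cut it at its visits to level
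$a$ and project it to $\bar L$. The displacement of each piece has a class which lies in $\Phi$ and
is divisible by $N$, hence is zero. But the sum of these classes is that of $Nu$, which is nonzero.
So no such path exists, and $k(n)=\Omega+2$. This completes the proof of Theorem \ref{th:C}.
\end{example}

\begin{example}{\bf ($A_2$ and $A_5$)}
Take $s=\sum_iE_i^*$, so that $\Omega=1$. For $A_2$ one has $k_{(\Gamma,s)}=2$ by \cite[\S5.5]{N},
so the union in Theorem \ref{th:C}(c) is empty.

For $A_5$ put $l_0=l_6=0$ and $y_i=l_i-l_{i-1}$. For $i=1,2,3$ put $\alpha_i=y_i-y_{7-i}$ and
$\beta_i=y_i+y_{7-i}$. Then
$$2d=5\alpha_1+3\alpha_2+\alpha_3,\qquad4\chi=\textstyle\sum_i(\alpha_i^2+\beta_i^2),\qquad
\sum_i\beta_i=0,\qquad\alpha_i\equiv\beta_i\pmod2 .$$
The conditions $d=11$ and $\chi\le4$ force $\alpha=(3,2,1)$ and $\beta=\pm(1,0,-1)$. These are the
points $(2,3,3,2,1)$ and $(1,2,3,3,2)$, both of weight $4$. They have no common neighbour, and no
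edge lies within a level. Translating by multiples of $\tilde s=(5,8,9,8,5)$ we obtain
$$k(35m^2+22m+4)=3\qquad\text{for all }m\gg0 .$$
Thus both values of Theorem \ref{th:C}(b) occur infinitely often already for a rational double point.
\end{example}

\begin{thebibliography}{99}

\bibitem{BJJP} V.~Berth\'e, D.~Jamet, T.~Jolivet and X.~Proven\c{c}al,
\emph{Critical connectedness of thin arithmetical discrete planes}, arXiv:1312.7820.

\bibitem{CB} W.~Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence
modules}, J. Algebra Appl. {\bf 14} (2015), 1550066.

\bibitem{DPV} E.~Domenjoud, X.~Proven\c{c}al and L.~Vuillon, \emph{Facet connectedness of discrete
hyperplanes with zero intercept: the general case}, in: Discrete Geometry for Computer Imagery,
Springer, 2014.

\bibitem{ES} S.~Eilenberg and M.~P.~Sch\"utzenberger, \emph{Rational sets in commutative monoids},
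J. Algebra {\bf 13} (1969), 173--191.

\bibitem{Ho} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities},
J. Research Nat. Bur. Standards {\bf 49} (1952), 263--265.

\bibitem{JT} D.~Jamet and J.-L.~Toutant, \emph{Minimal arithmetic thickness connecting discrete
planes}, Discrete Appl. Math. {\bf 157} (2009), 500--509.

\bibitem{NL} A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities},
Publ. RIMS Kyoto Univ. {\bf 44} (2008), 507--543.

\bibitem{NB} A.~N\'emethi, \emph{Normal surface singularities}, Ergeb. Math. Grenzgeb. (3) {\bf 74},
Springer, 2022.

\bibitem{NC} A.~N\'emethi, \emph{Filtered lattice homology of curve singularities},
arXiv:2306.13889.

\bibitem{N} A.~N\'emethi, \emph{Filtered lattice homology of surface singularities},
arXiv:2307.16581.

\bibitem{Sch} N.~Schwartz, \emph{Stability of Gr\"obner bases}, J. Pure Appl. Algebra {\bf 53}
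(1988), 171--186.

\bibitem{Si} A.~S.~Sikora, \emph{Topology on the spaces of orderings of groups},
Bull. London Math. Soc. {\bf 36} (2004), 519--526.

\end{thebibliography}

\end{document}
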